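\documentclass{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title{Planar algebras of generalized polygons and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Yamashita computed the quantum automorphism groups of the 3-transitive graphs, except for the orthogonal graphs $O^-(6,q)$ with $q>3$. We show that these graphs have no quantum symmetry. The same holds for every finite thick generalized polygon, for every finite thick irreducible building of rank at least two, and for every thick locally finite simply laced affine building whose order is not a power of $2$. As a consequence, a finite projective plane or thick generalized quadrangle is determined, up to duality, by counting homomorphisms from planar graphs.
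\end{abstract}

\maketitle

\section{Introduction}

The adjacency matrix of a finite graph $X$ is a 2-box in the spin planar algebra of Jones \cite{JonPA}. The planar subalgebra that it generates consists of the invariant tensors of the quantum automorphism group of $X$ \cite{Ban05}. If this subalgebra contains the flip of two tensor factors, then the quantum group is the ordinary automorphism group, and $X$ is said to have no quantum symmetry. The values of the closed diagrams are the numbers of homomorphisms from planar graphs to $X$. Two graphs give the same values exactly when they are quantum isomorphic \cite{MR20}, which does not force them to be isomorphic \cite{AMR19}. For instance, all Hadamard graphs of a given order are quantum isomorphic \cite{CM24}.

A graph is 3-transitive if every isomorphism between induced subgraphs on at most three vertices extends to an automorphism. Its planar algebra then has at most 15 dimensional 3-boxes, so it falls under the program of Bisch and Jones \cite{BJ00,BJ03}. Bisch, Jones and Liu \cite{BJL} showed that dimension 14 gives only BMW planar algebras, and Liu \cite{Liu15} treated dimension 15 in the presence of a Yang-Baxter relation. See \cite{LL26} for the case of several generators. Without such a relation much less is known. Ren \cite{Ren19} answered a question of Jones by finding the flip in the planar algebra of the Petersen graph.

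The 3-transitive graphs were listed by Cameron and Macpherson \cite{CM85}. Schmidt and Yamashita \cite{SY24} computed their quantum automorphism groups, leaving open one infinite family, namely $O^-(6,q)$ for $q>3$. This is the collinearity graph of the elliptic quadric in $PG(5,q)$, which is a generalized quadrangle of order $(q,q^2)$. We settle this case as follows.

\begin{theorem}\label{main graphs}
Suppose $X$ is the incidence graph of a finite thick generalized $m$-gon with $m\geq3$, or the collinearity graph of one with $m\geq4$. Then $X$ has no quantum symmetry. In particular $O^-(6,q)$ has no quantum symmetry for any prime power $q$.
\end{theorem}

No assumption is made on the automorphism group, so non-Desarguesian planes are included. The earlier results that we know concern small parameters. They include the cases $q=2,3$ in \cite{SY24}, and the Heawood graph and Tutte's 8-cage in \cite{Sch20}. Theorem \ref{main graphs} comes from a statement about buildings.

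\begin{theorem}\label{main buildings}
Suppose $\Delta$ and $\Delta'$ are thick locally finite buildings of the same irreducible type. Assume one of the following.
\begin{enumerate}
\item The type is spherical of rank at least $2$.
\item The type is $\tilde A_n$ with $n\geq2$, $\tilde D_n$ or $\tilde E_n$, and the panels of $\Delta$ have $q+1$ chambers, where $q$ is not a power of $2$.
\end{enumerate}
Then the entries of any quantum isomorphism between $\Delta$ and $\Delta'$ commute.
\end{theorem}

Quantum automorphism groups of locally finite graphs were constructed by Rollier and Vaes \cite{RV24}. The $\tilde A_2$-buildings are of special interest in that theory, since they underlie the property (T) quantum groups of Vaes and Valvekens \cite{VV19}. We do not know whether (2) holds when $q$ is a power of $2$, or in the other affine types of dimension at least $2$.

Our argument has some features in common with \cite{BJL}. There, relations among a few small diagrams and the absence of a biprojection pin down the 2-boxes. A crossing is then found inside the planar algebra and recognized from its relations. For $O^-(6,q)$ the relations among 3-boxes do not remove triangles, so we cannot evaluate closed diagrams by Euler's formula as in \cite{BJL}. We use relations among squares to recover the flags of the geometry, and we produce a crossing by transport along projectivities. The planar algebra of the group of projectivities has no non-trivial biprojection, and this forces the crossing to be the flip, see Corollary \ref{primitive}.

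\section{Background}

We refer to \cite{VM98} for generalized polygons and to \cite{AB08,Ron89} for buildings.

\subsection{Notation}
A \emph{quantum bijection} between countable sets $X,X'$ is a family of projections $u_{xx'}$ on a Hilbert space such that each row and each column sums strongly to $1$. It is \emph{classical} if its entries commute. We say that $x,y\in X$ \emph{commute} if $u_{xx'}$ and $u_{yy'}$ commute for all $x',y'$.

A relation on $X$ and a relation on $X'$ \emph{correspond} if $u_{xx'}u_{yy'}=0$ whenever exactly one of the pairs $(x,y)$, $(x',y')$ is related. A \emph{quantum isomorphism} of locally finite graphs is a quantum bijection under which the adjacency relations correspond. Then $Au=uA'$ for the adjacency matrices. A graph has \emph{no quantum symmetry} if every quantum isomorphism from the graph to itself is classical.

For a finite set $N$, let $V=\mathbb{C}^N$, with pointwise multiplication $\mu$ and unit $1$. We identify $a\in N$ with its basis vector, and we write $\tau$ for the flip of $V\otimes V$. The $k$-boxes of the spin planar algebra are the elements of $V^{\otimes k}$.

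Suppose $v$ is a quantum bijection between finite sets $N,N'$. Then the matrix $v^{\otimes k}$ with entries $v_{a_1a_1'}\cdots v_{a_ka_k'}$ is unitary. Linear maps $f:V^{\otimes j}\to V^{\otimes k}$ and $f':V'^{\otimes j}\to V'^{\otimes k}$ are \emph{intertwined} if $fv^{\otimes j}=v^{\otimes k}f'$. Intertwined pairs are closed under composition, tensor products and adjoints. The multiplications and the units are intertwined, and hence so are the cups and caps. The flips are intertwined if and only if $v$ is classical.

\subsection{Biprojections}
Suppose $\Pi$ is a transitive permutation group on $N$. The biprojections \cite{Bis94} in the planar algebra of $\Pi$-invariant tensors are given by the $\Pi$-invariant unital subalgebras of $V$, or equivalently by the invariant partitions of $N$. Thus $\Pi$ is primitive exactly when the only such subalgebras are $\mathbb{C}1$ and $V$. Partitions pass through quantum bijections in the following way.

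\begin{lemma}\label{classes}
Suppose two equivalence relations on $X,X'$ correspond under $u$. For classes $R,R'$ and any $x\in R$, $y'\in R'$, we have
$$\sum_{x'\in R'}u_{xx'}=\sum_{y\in R}u_{yy'}.$$
Call this projection $u_{RR'}$. Then $(u_{RR'})$ is a quantum bijection between the sets of classes, and $(u_{xx'})_{x\in R,x'\in R'}$ is a quantum bijection on the range of $u_{RR'}$.
\end{lemma}

\begin{proof}
Call the two sums $e$ and $f$. We have $eu_{yy'}=0$ for $y\notin R$, so $e=ef$. We have $u_{xx'}f=0$ for $x'\notin R'$, so $f=ef$. Hence $e=f$, and this projection depends on neither $x$ nor $y'$. The other claims follow by summing rows and columns.
\end{proof}

\subsection{Skein Theory}
The incidence graph of a \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$. Its vertices are the points and lines, and its edges are the flags. The polygon is \emph{thick} if all degrees are at least $3$. The collinearity graph joins two distinct points when they lie on a line. For $m\geq4$, each of its triangles lies on a line.

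By a \emph{path} in this subsection we mean a triple $(x,y,z)$ with $x\sim y\sim z$, where $x=z$ is allowed. A square can be drawn with no diagonal or with either of its diagonals. This gives three self-adjoint matrices indexed by paths. Each preserves the endpoints $x,z$, and their entries between $(x,y,z)$ and $(x,y_1,z)$ are
$$D_0:\ 1,\qquad D_h:\ A_{xz},\qquad D_v:\ A_{yy_1}.$$

\begin{lemma}\label{squares}
Suppose $u$ is a quantum isomorphism of locally finite graphs. Let $U$ be the matrix, indexed by pairs of paths, with entries $u_{xx'}u_{yy'}u_{zz'}$. Then $DU=UD'$ for $D=D_0,D_h,D_v$.
\end{lemma}

\begin{proof}
An entry of $DU$ is a sum over the common neighbours $y_1$ of $x,z$. We may extend it to all $y_1$, because $u_{xx'}u_{y_1y'}u_{zz'}$ vanishes for the others. The three entries are therefore
$$u_{xx'}u_{zz'},\qquad A_{xz}u_{xx'}u_{zz'},\qquad u_{xx'}(Au)_{yy'}u_{zz'}.$$
The same computation for $UD'$ gives the same operators.
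\end{proof}

The first case of the next lemma is due to Schmidt \cite{Sch20}.

\begin{lemma}\label{edges}
Suppose $X,X'$ are incidence graphs of finite thick generalized $m$-gons with $m\geq 3$, or $1$-skeleta of thick locally finite $\tilde A_2$-buildings. Then adjacent vertices commute under any quantum isomorphism.
\end{lemma}

\begin{proof}
In the first case $D_0$ is the identity on the paths with $x\neq z$. On the paths with $x=z$ its eigenvalues are $0$ and $\deg x$.

In the second case the neighbours of a vertex induce the incidence graph of a projective plane of order $q\geq2$. So for $x=z$ the eigenvalues of $D_v$ are $\pm(q+1)$ and $\pm\sqrt q$. For $x\neq z$, no common neighbour $y$ is adjacent to two other common neighbours, since the link of $y$ has no $4$-cycle. So there the eigenvalues lie in $\{0,\pm1\}$.

In both cases the projection onto the paths with $x=z$ is a polynomial in $D_0$ or $D_v$, and one polynomial serves for $X$ and $X'$. By Lemma \ref{squares}, $u_{xx'}u_{yy'}u_{xz'}=0$ for $x\sim y$ and $z'\neq x'$. Summing over $z'$ gives $u_{xx'}u_{yy'}=u_{xx'}u_{yy'}u_{xx'}$, which is self-adjoint.
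\end{proof}

\begin{lemma}\label{flags}
Suppose $u$ is a quantum isomorphism between the collinearity graphs of two finite thick generalized $m$-gons with $m\geq4$. Then there is a quantum bijection $f$ between their flags such that the relations of having the same point correspond, the relations of having the same line correspond, and $u_{yy'}=\sum_{L'\ni y'}f_{(y,L)(y',L')}$ for any line $L\ni y$.
\end{lemma}

\begin{proof}
Consider the difference $D=D_v-D_h$ of the two triangulations of the square. If $x,z$ are distinct and not collinear, then no two of their common neighbours are adjacent, so $D=0$. If $x\sim z$, then their common neighbours form a clique, so $D=-1$. If $x=z$, then $D$ is the adjacency matrix of a disjoint union of cliques of size at least $2$, so it is invertible.

Call a path \emph{straight} if it lies on one line. We have shown that the projection onto the straight paths is the support of $D$. It is a polynomial in $D$, and one polynomial serves for both graphs. By Lemma \ref{squares},
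\begin{equation}\label{straight}
u_{xx'}u_{yy'}u_{zz'}=0\quad\text{if exactly one of the two paths is straight.}
\end{equation}

Fix a flag $(y,L)$ and a point $y'$. For $x\in L\setminus\{y\}$ and a line $L'\ni y'$, put $p_{xL'}=\sum_{x'\in L'\setminus\{y'\}}u_{xx'}$. Then $\sum_{L'}p_{xL'}u_{yy'}=u_{yy'}$. By (\ref{straight}), $p_{xL'}u_{yy'}p_{zM'}=0$ for $x,z\in L\setminus\{y\}$ and $L'\neq M'$. Hence
$$p_{xL'}u_{yy'}=p_{xL'}u_{yy'}p_{zL'}=u_{yy'}p_{zL'}.$$
This operator is independent of $x,z$, and taking $x=z$ shows that it is a projection. Call it $f_{(y,L)(y',L')}$. The stated formula for $u_{yy'}$ holds, so the rows of $f$ sum to $1$.

Exchanging the two polygons gives projections $\tilde f$ whose columns sum to $1$. Corresponding entries of $f$ and $\tilde f$ are positive multiples of the same operator $u_{yy'}\sum_{x,x'}u_{xx'}$, where $x\in L\setminus\{y\}$ and $x'\in L'\setminus\{y'\}$. So $f=\tilde f$, and $f$ is a quantum bijection.

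The sum of $f_{(y,L)(y',L')}$ over $L'\ni y'$ does not depend on $L$. Its sum over $y'\in L'$ is $\sum_{y'\neq x'\in L'}u_{yy'}u_{xx'}$ for any $x\in L\setminus\{y\}$. This sum is self-adjoint, so it is symmetric in $x,y$, and hence it does not depend on $y\in L$. Since the entries of a row are orthogonal, $f_{cc'}f_{dd'}=0$ whenever $c,d$ share a point (or a line) and $c',d'$ do not. The converse follows by symmetry.
\end{proof}

\subsection{Buildings}\label{buildings}
We regard a building of type $(W,S)$ as its set of chambers, with Weyl distance $\delta$. A \emph{quantum isomorphism} of buildings is a quantum bijection under which $s$-adjacency corresponds to $s$-adjacency for every $s\in S$. A residue of type $\{s,t\}$ with $m_{st}<\infty$ is the set of flags of a generalized $m_{st}$-gon, and its panels are the vertices of the incidence graph.

We write $\proj_Pd$ for the chamber of a panel $P$ nearest to $d$. Panels $P,Q$ are \emph{parallel} if $\proj_P:Q\to P$ is bijective. Its inverse is then $\proj_Q$. For $c\in P$ and $d\in Q$, whether $P,Q$ are parallel and whether $c=\proj_Pd$ depend only on $\delta(c,d)$ and the types of $P,Q$. Two panels in one wall of an apartment are parallel. In particular so are opposite vertices of a polygon.

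\begin{lemma}\label{gate}
Suppose $u$ is a quantum isomorphism of locally finite buildings. Let $P,P'$ be panels of the same type, and likewise $Q,Q'$.
\begin{enumerate}
\item If $u_{cc'}u_{dd'}\neq0$, then $\delta(c,d)=\delta(c',d')$.
\item If $a=\proj_Pd$ and $a'=\proj_{P'}d'$, then $u_{PP'}u_{dd'}=u_{aa'}u_{dd'}$.
\item If moreover $d\in Q$, $d'\in Q'$, and the pairs $P,Q$ and $P',Q'$ are both parallel, then $u_{PP'}u_{dd'}=u_{aa'}u_{QQ'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal gallery from $c$ to $d$. Between the two factors insert $1=\sum_{c_i'}u_{c_ic_i'}$ for each of its inner chambers $c_i$. A non-zero term gives a gallery of the same reduced type from $c'$ to $d'$.

(2) Write $u_{PP'}=\sum_{b'\in P'}u_{ab'}$. By (1), only $b'=a'$ can contribute.

(3) Here $d=\proj_Qa$ and $d'=\proj_{Q'}a'$. The adjoint of (2) for $Q,Q'$ gives $u_{aa'}u_{QQ'}=u_{aa'}u_{dd'}$.
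\end{proof}

A \emph{projectivity} of a panel is a composition of projections between parallel panels which starts and ends at that panel. The following fact is classical \cite{Kna88,VM98}. We recall the proof because it is where thickness enters.

\begin{lemma}\label{knarr}
In a thick generalized $m$-gon with $m\geq3$, any two panels of the same type are joined by a chain of parallel panels, and the projectivities of a panel act $2$-transitively on it.
\end{lemma}

\begin{proof}
Identify the chambers at a vertex with its neighbours. Let $b,x,a,x_1,e$ be a non-backtracking walk in the incidence graph. It lies on a $2m$-cycle, since $4\leq m+1$. Let $g$ be opposite $a$ on this cycle, and let $y$ be a neighbour of $g$ off the cycle. Then $y$ is opposite both $x$ and $x_1$, which gives the first claim.

Projecting from $x$ to $y$ and then to $x_1$ sends $a$ to $a$ and $b$ to $e$. Repeat this with another neighbour $b_1\neq a$ of $x$ in place of $b$, and compose the first map with the inverse of the second. We obtain a projectivity which fixes $a$ and sends $b$ to $b_1$. As $x$ has at least three neighbours, the action is $2$-transitive.
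\end{proof}

Now let $\Delta$ be a thick affine building of one of the types in Theorem \ref{main buildings}(2), with its complete system of apartments. Let $\Delta^\infty$ be its building at infinity. We need the panel trees of Tits, see \cite[Chapter 10]{Ron89} and \cite[Chapters 10 and 11]{Wei09}.
\begin{enumerate}
\item[(T1)] Each panel $\pi$ of $\Delta^\infty$ has a $(q+1)$-regular tree $T(\pi)$, whose ends are the chambers of $\pi$. Its vertices are the walls having $\pi$ at infinity, where two walls are identified if they share a sector panel of direction $\pi$. Such walls in a single apartment form the consecutive vertices of a line.
\item[(T2)] Suppose a panel $P$ lies in such a wall $M$. Every chamber of $P$ lies in an apartment containing $M$, and so it selects an edge of $T(\pi)$ at the vertex $M$. This is a bijection from $P$ to the edges at $M$. For two panels in $M$, these bijections differ by the projection.
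\item[(T3)] Suppose $\pi,\pi_1$ lie in one wall of $\Delta^\infty$. Every segment of $T(\pi)$ comes from an apartment having that wall at infinity. Reading these apartments in both trees defines an isomorphism $T(\pi)\to T(\pi_1)$. It is compatible with (T2), and on ends it is $\proj_{\pi_1}$.
\end{enumerate}

\section{Rigidity}

First we study quantum bijections which carry the whole planar algebra of one permutation group onto that of another. The image of the flip is a crossing, and we give two conditions under which it must be the flip again. Then we show that parallel transport produces such quantum bijections on panels. Consequently adjacent chambers commute. An induction on distance finishes the spherical case. In the affine case the induction stops at pairs of parallel walls, and there we use transport a second time.

\begin{definition}
Suppose $\Pi,\Pi'$ are permutation groups on finite sets $N,N'$. A quantum bijection $v$ between $N$ and $N'$, on a non-zero Hilbert space, is an \emph{equivalence} between $\Pi$ and $\Pi'$ if for each $k$ there is a linear bijection $\theta:(V'^{\otimes k})^{\Pi'}\to(V^{\otimes k})^{\Pi}$ with $v^{\otimes k}\xi'=\theta(\xi')\otimes1$ for all $\xi'$.
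\end{definition}

By bending strings, $\theta$ extends to a bijection from $\Pi'$-equivariant maps to $\Pi$-equivariant maps between tensor powers, such that $\theta(f')$ and $f'$ are intertwined. It preserves composition, tensor products, the multiplication and the unit. Put $\sigma=\theta(\tau)$. Then $v$ is classical if and only if $\sigma=\tau$. For a permutation $g$ of $N$, put
$$V^g=\{x\in V:\ \sigma(x\otimes y)=gy\otimes x\text{ for all }y\in V\}.$$

\begin{lemma}\label{grading}
We have $V=\bigoplus_gV^g$, $1\in V^1$, $V^gV^h\subset V^{gh}$, and $pV^g=V^{pgp^{-1}}$ for $p\in\Pi$. Every element of $V^g$ is supported on the fixed points of $g$.
\end{lemma}

\begin{proof}
The flip of $V'\otimes V'$ is an involution, it is absorbed by the multiplication, and every linear map can be moved through it. Since $\theta$ is onto, it follows that $\sigma^2=1$, $\mu\sigma=\mu$, and
\begin{equation}\label{natural}
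\sigma_k(1\otimes f)=(f\otimes1)\sigma_j
\end{equation}
for every $\Pi$-equivariant $f:V^{\otimes j}\to V^{\otimes k}$. Here $\sigma_k:V\otimes V^{\otimes k}\to V^{\otimes k}\otimes V$ is the composition of $k$ crossings.

Write $\sigma(x\otimes b)=\sum_a a\otimes r_{ab}x$, where the $r_{ab}$ are operators on $V$. Taking $f=\tau$ in (\ref{natural}) shows that the $r_{ab}$ commute. Taking $f=\mu$ shows that they are idempotents, and taking the unit shows that $\sum_br_{ab}=1$. So $V$ is the direct sum of their joint eigenspaces. On each of these, $(r_{ab})$ is a matrix of zeros and ones with a single one in each row. It is a permutation matrix because $\sigma$ is injective. Hence $V=\bigoplus_g V^g$.

Inverting the crossings in (\ref{natural}) gives $\sigma(1\otimes y)=y\otimes1$ and $\sigma(\mu\otimes1)=(1\otimes\mu)(\sigma\otimes1)(1\otimes\sigma)$. So $1\in V^1$ and $V^gV^h\subset V^{gh}$. The formula for $pV^g$ holds because $\sigma$ is equivariant. Finally, for $x\in V^g$ the relation $\mu\sigma=\mu$ says that $(gy)x=yx$ for all $y$. Thus $x$ vanishes at every point moved by $g$.
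\end{proof}

Lemma \ref{grading} is an elementary part of the description of the braidings on representations of a finite group, see \cite{Dav97,EG01}.

\begin{corollary}\label{primitive}
If $\Pi$ is primitive, then every equivalence between $\Pi$ and another permutation group is classical.
\end{corollary}

\begin{proof}
The subalgebra $V^1$ is $\Pi$-invariant, so it is $V$ or $\mathbb{C}1$. If it is $V$, then $\sigma=\tau$. Otherwise take $0\neq x\in V^g$ with $g\neq1$, and let $n$ be the order of $g$. Then $x^n\in V^1$ is a non-zero constant, so $x$ vanishes nowhere. By Lemma \ref{grading}, $g$ fixes every point, a contradiction.
\end{proof}

\begin{lemma}\label{halves}
Suppose $N=N_1\sqcup N_2$ and $N'=N_1'\sqcup N_2'$, where $|N_1|=|N_2|=q$ is not a power of $2$. Let $v$ be an equivalence between $\Pi$ and $\Pi'$ which is the direct sum of classical quantum bijections between $N_i$ and $N_i'$, $i=1,2$. Assume that $\Pi$ preserves the partition $\{N_1,N_2\}$. Assume also that for any $a\neq a_1$ in $N_1$ and $b\neq b_1$ in $N_2$, some element of $\Pi$ exchanges $a$ with $b$ and $a_1$ with $b_1$. Then $v$ is classical.
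\end{lemma}

\begin{proof}
Let $\Pi_0$ be the stabilizer of $N_1$. Composing two exchanges shows that $\Pi_0$ is $2$-transitive on $N_1$ and on $N_2$. Put $V_i=\mathbb{C}^{N_i}$. By the assumption on $v$, the crossing $\sigma$ maps $V_i\otimes V_j$ to $V_j\otimes V_i$, and it is the flip when $i=j$. So $V_i$ is the direct sum of the spaces $V_i^g=V_i\cap V^g$. Moreover $V_1^g\neq0$ only if $g$ fixes $N_1$ pointwise.

The unital subalgebra $V_1^1$ of $V_1$ is $\Pi_0$-invariant. If it is $V_1$, then $\sigma=\tau$ on $V_1\otimes V_2$. Since $\sigma^2=1$, we get $\sigma=\tau$ everywhere. So assume that $V_1^1$ consists of the constants.

As in Corollary \ref{primitive}, every non-zero homogeneous element of $V_1$ has a power which is a non-zero constant. Hence $B=\{g:V_1^g\neq0\}$ is a group, and for $g\in B$ the space $V_1^g$ is spanned by one function $x_g$ without zeros on $N_1$. Thus $|B|=q$. The group $B$ acts faithfully on $N_2$ and is normalized by $\Pi_0$. So it is transitive, and therefore regular, on $N_2$.

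For $h\neq g$, multiplication by $x_h/x_g$ has trace zero on $V_1$, because it moves every homogeneous component. Therefore the component of $a_1\in N_1$ in $V_1^g$ is $x_g/(qx_g(a_1))$.

Take $1\neq g\in B$, $b_1\in N_2$, $b=gb_1$, and $a\neq a_1$ in $N_1$. The coefficient of $b\otimes a$ in $\sigma(a_1\otimes b_1)$ is
$$\frac{x_g(a)}{q\,x_g(a_1)}.$$
Since $\sigma^2=1$, we have $\sigma(y\otimes x_h)=x_h\otimes h^{-1}y$. So the coefficient of $a\otimes b$ in $\sigma(b_1\otimes a_1)$ is
$$\frac{x_{g^{-1}}(a)}{q\,x_{g^{-1}}(a_1)}=\frac{x_g(a_1)}{q\,x_g(a)}.$$
The two coefficients agree, because $\sigma$ commutes with the given element of $\Pi$. Hence $x_g^2$ is constant, and $g^2=1$. Thus $q=|B|$ is a power of $2$, a contradiction.
\end{proof}

Next we construct equivalences.

\begin{definition}\label{frames}
A \emph{system of frames} on $X$ is a graph, possibly with loops, whose vertices are called frames. Each frame $F$ has a finite set $N(F)\subset X$. Each pair of adjacent frames has a bijection $\phi_{FG}:N(G)\to N(F)$, with $\phi_{GF}=\phi_{FG}^{-1}$. Closed walks at $F$ give the \emph{holonomy group} $\Pi(F)$ acting on $N(F)$.

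Suppose $u$ is a quantum bijection between $X$ and $X'$, and both sets carry systems of frames. A quantum bijection $(e_{FF'})$ between the frames is \emph{compatible} with $u$ if the following hold.
\begin{enumerate}
\item[(a)] The operators $v^{FF'}_{aa'}=e_{FF'}u_{aa'}$, for $a\in N(F)$ and $a'\in N(F')$, form a quantum bijection on the range of $e_{FF'}$.
\item[(b)] If $e_{FF'}e_{GG'}\neq0$, then $F,G$ are adjacent exactly when $F',G'$ are. In that case, with $\phi=\phi_{FG}$ and $\phi'=\phi_{F'G'}$,
$$e_{FF'}\,v^{GG'}_{aa'}=v^{FF'}_{\phi a,\phi'a'}\,e_{GG'}.$$
\end{enumerate}
A frame $F$ is \emph{full} if all $u_{aa'}$ with $a\in N(F)$ lie in the von Neumann algebra generated by the $e_{GG'}$, where $G$ runs over the connected component of $F$ and $G'$ is arbitrary.
\end{definition}

\begin{lemma}\label{holonomy}
Suppose $e$ is compatible with $u$, the frame $F$ is full, and $e_{FF'}\neq0$. Then in every irreducible representation of the $C^*$-algebra generated by its entries, $v^{FF'}$ is an equivalence between $\Pi(F)$ and $\Pi(F')$. If these equivalences are classical for all $F'$, then the elements of $N(F)$ commute.
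\end{lemma}

\begin{proof}
Let $\xi'$ be a $\Pi(F')$-invariant $k$-tensor with $k\geq1$. Transport it to a tensor $\xi'_{G'}$ at each frame $G'$ in the component of $F'$, and put $\xi'_{G'}=0$ elsewhere. For each frame $G$ on $X$ define
$$\eta_G=\sum_{G'}(v^{GG'})^{\otimes k}\xi'_{G'}.$$
This is a $k$-tensor on $N(G)$ with operator entries. The summands are uniformly bounded and are supported on the orthogonal projections $e_{GG'}$. So the sum converges strongly, and the entries of $\eta_G$ commute with every $e_{GG'}$.

Suppose $G,H$ are adjacent. We claim that for all $G',H'$,
$$e_{GG'}\,(\phi_{GH}^{\otimes k}\eta_H)\,e_{HH'}=e_{GG'}\,\eta_G\,e_{HH'}.$$
Both sides vanish if $e_{GG'}e_{HH'}=0$. Otherwise apply (b) $k$ times and use $\xi'_{G'}=\phi_{G'H'}^{\otimes k}\xi'_{H'}$. Summing over $G'$ and $H'$ gives $\eta_G=\phi_{GH}^{\otimes k}\eta_H$.

This has two consequences. First, $\eta_F$ is $\Pi(F)$-invariant, and so is $e_{FF'}\eta_F=(v^{FF'})^{\otimes k}\xi'$. Second, for $G$ in the component of $F$, the entries of $\eta_F$ are those of $\eta_G$ in another order. So they commute with all $e_{GG'}$. Since $F$ is full, the entries of $(v^{FF'})^{\otimes k}\xi'$ are central in the $C^*$-algebra generated by $v^{FF'}$. In an irreducible representation they are scalars, and they define $\theta(\xi')$.

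The map $\theta$ is injective because $v^{\otimes k}$ is unitary. The first consequence used only (a) and (b), which are symmetric in $X$ and $X'$. So the $k$-th tensor power of the transpose of $v$ maps $\Pi(F)$-invariant tensors to $\Pi(F')$-invariant tensors with operator entries. Up to reversing the order of the tensor factors, that matrix is the inverse of $v^{\otimes k}$. Hence $\theta$ is onto.

If all these equivalences are classical, then every $v^{FF'}$ is classical. For $a\in N(F)$ we have $u_{aa'}=\sum_{F'}v^{FF'}_{aa'}$, summed over the $F'$ with $a'\in N(F')$. Terms with different $F'$ are orthogonal, so the last claim follows.
\end{proof}

From now on, $u$ is a quantum isomorphism between buildings $\Delta,\Delta'$ as in Theorem \ref{main buildings}.

\begin{lemma}\label{adjacent}
Adjacent chambers commute.
\end{lemma}

\begin{proof}
Let $P$ be a panel of type $s$, and choose $t$ with $3\leq m_{st}<\infty$. Apply Lemma \ref{classes} to the residues of type $\{s,t\}$. It then suffices to treat the case that $\Delta,\Delta'$ are generalized $m_{st}$-gons.

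Take the panels as frames, with $N(P)=P$. Join parallel panels, and let $\phi$ be the projection. Put $e_{PP'}=u_{PP'}$ if the types agree, and $e_{PP'}=0$ otherwise. Condition (a) is Lemma \ref{classes}, and (b) follows from Lemma \ref{gate}(1) and (3).

Write $P(c)$ for the $s$-panel of a chamber $c$. Suppose $c\neq d$ are $t$-adjacent, and so are $c'\neq d'$. The incidence graph has no $4$-cycle, so $(c',d')$ is the only $t$-adjacent pair in $P(c')\times P(d')$. Hence
$$u_{P(c)P(c')}\,u_{P(d)P(d')}=u_{cc'}u_{dd'}.$$
Summing over $d'$ gives $u_{cc'}$. By Lemma \ref{knarr} all $s$-panels lie in one component, so $P$ is full. By the same lemma $\Pi(P)$ is primitive. Now apply Lemma \ref{holonomy} and Corollary \ref{primitive}.
\end{proof}

\begin{lemma}\label{walls}
Suppose $k\geq2$, and chambers at distance less than $k$ commute. Let $c_0,\dots,c_k$ be a minimal gallery in an apartment $\Sigma$. Let $\alpha$ be the half-apartment of $\Sigma$ which contains $c_0$ but not $c_1$, and $\beta$ the one which contains $c_k$ but not $c_{k-1}$. If $\alpha\cap\beta$ contains a chamber, then $c_0$ and $c_k$ commute.
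\end{lemma}

\begin{proof}
Let $P$ be the panel of $c_0,c_1$ and $Q$ the panel of $c_{k-1},c_k$. For a chamber $y\in\alpha\cap\beta$ we have $\proj_Py=c_0$ and $\proj_Qy=c_k$.

The projections $u_{PP'}$ and $u_{QQ'}$ are sums of entries in the rows of $c_1$ and $c_{k-1}$. So they commute with each other and with the rows of $c_0$ and $c_k$. By Lemma \ref{gate}(2), the range of $u_{PP'}u_{QQ'}u_{yy'}$ lies in the range of one entry of the row of $c_0$, and in the range of one entry of the row of $c_k$. These operators sum strongly to $1$ over $P',Q',y'$. So the joint eigenvectors of the two rows span a dense subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main buildings}(1)]
The first and last walls crossed by a minimal gallery of length at least $2$ are distinct. In a finite Coxeter complex, two half-apartments with distinct walls always share a chamber. So Lemmas \ref{adjacent} and \ref{walls} give the result by induction on distance.
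\end{proof}

In the affine case $\alpha\cap\beta$ may be empty, but only if the two walls are parallel hyperplanes. Fix $k\geq2$, and suppose that chambers at distance less than $k$ commute.

A frame will now be a quadruple $F=(c,P,d,Q)$, with chambers $c\in P$ and $d\in Q$, such that
$$\ell(s\,\delta(c,d)\,t)=\ell(\delta(c,d))+2=k.$$
Here $s,t$ are the types of the panels $P,Q$. Put $N_1=P\setminus\{c\}$, $N_2=Q\setminus\{d\}$ and $N(F)=N_1\sqcup N_2$. Any two chambers at distance $k$ lie in the two halves of some $N(F)$.

We join $F$ to $(c_1,P_1,d_1,Q_1)$ if $P_1$ is parallel to $P$, $Q_1$ is parallel to $Q$, and the projections send $c_1$ to $c$ and $d_1$ to $d$. These projections define $\phi$. We also join $F$ to its reverse $\overline F=(d,Q,c,P)$, with $\phi$ the identity. The two rules do not conflict, because $P$ and $Q$ are not parallel. Define frames in $\Delta'$ in the same way. Put $e_{FF'}=u_{cc'}u_{dd'}$ if $P',Q'$ have types $s,t$, and $e_{FF'}=0$ otherwise.

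\begin{lemma}\label{compatible}
The family $e$ is compatible with $u$. Each $v^{FF'}$ is the direct sum of classical quantum bijections between $N_i$ and $N_i'$, $i=1,2$.
\end{lemma}

\begin{proof}
The chambers $c,d$ are at distance less than $k$ from each other and from the elements of $N(F)$. Together with Lemma \ref{gate}(1), this shows that $e$ is a quantum bijection, that (a) holds, and that $v^{FF'}$ is a direct sum. The summands are classical by Lemma \ref{adjacent}.

Let $G=(c_1,P_1,d_1,Q_1)$, and suppose $e_{FF'}e_{GG'}\neq0$. The two factors of each projection commute, so Lemma \ref{gate}(1) applies to each of $c,d$ paired with each of $c_1,d_1$. Hence $F,G$ are joined by either rule exactly when $F',G'$ are joined by the same rule.

The identity in (b) is trivial for the second rule. For the first rule, take $a\in P_1\setminus\{c_1\}$ and $a'\in P_1'\setminus\{c_1'\}$. We have $e_{FF'}\leq u_{PP'}$ and $e_{GG'}\leq u_{P_1P_1'}$. So Lemma \ref{gate}(3) gives
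$$e_{FF'}u_{aa'}e_{GG'}=e_{FF'}u_{PP'}u_{aa'}e_{GG'}=e_{FF'}u_{\phi a,\phi'a'}e_{GG'}.$$
The second halves are treated in the same way. If $a,a'$ lie in different halves, then both sides of (b) vanish.
\end{proof}

Say that a frame \emph{faces} a panel $\pi$ of $\Delta^\infty$ if it lies in an apartment whose walls through $P$ and $Q$ both have $\pi$ at infinity. It then lies between these walls, and it determines an oriented segment of $T(\pi)$. By (T2), $N(F)$ is identified with the set of edges which prolong this segment. The next lemma uses the action of projectivities on panel trees, which also plays a central role in \cite{BCL19}.

\begin{lemma}\label{exchange}
Suppose $F$ faces $\pi$. Then $F$ is full. For any $a\neq a_1$ in $N_1$ and $b\neq b_1$ in $N_2$, some element of $\Pi(F)$ exchanges $a$ with $b$ and $a_1$ with $b_1$.
\end{lemma}

\begin{proof}
Let $h$ be the length of the segment of $F$. We first show that maps between panel trees are realized by walks of frames.

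Suppose two frames face the same panel at infinity and determine the same oriented segment. Their first walls share a sector panel, and so do their last walls. Translate the first frame within its apartment, parallel to the walls, until its two panels lie in these sector panels. By (T2) the translate is joined to both frames. The resulting bijection respects the identifications with edges of the tree.

Since the type is irreducible and simply laced, the Weyl group is transitive on roots, and each root takes the value $1$ on some coweight. So the automorphisms of an apartment act transitively on ordered pairs of parallel walls at distance $h$. These automorphisms carry frames to frames. Hence in (T3) every oriented segment of length $h$ is the segment of a frame which faces both $\pi$ and $\pi_1$.

It follows that if a composition of the isomorphisms in (T3) carries the segment of $F$ to the segment of a frame $G$, then there is a walk from $F$ to $G$ which induces the same map on the prolonging edges.

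The panel $\pi$ lies in a residue of $\Delta^\infty$ which is a projective plane. Passing to the dual plane if necessary, we regard the chambers of $\pi$ as the points of a line. Opposite panels in this residue lie in a common wall. So by (T3) every projectivity of the line extends to an automorphism of $T(\pi)$ of the kind just considered. In any projective plane, the projectivities of a line are $3$-transitive. Moreover, for four distinct points $A,A_1,B,B_1$ of the line, some projectivity exchanges $A$ with $B$ and $A_1$ with $B_1$ \cite[1.63]{Cox87}. The proofs of these two facts use only the incidence axioms.

Choose ends $A,A_1,B,B_1$ of $T(\pi)$ beyond the edges $a,a_1,b,b_1$. The segment of $F$ is the bridge between the lines $AA_1$ and $BB_1$ of the tree. So the projectivity above reverses this segment, and it exchanges $a$ with $b$ and $a_1$ with $b_1$. It is realized by a walk from $F$ to $\overline F$. The edge from $\overline F$ to $F$ closes this walk, and we obtain the required element of $\Pi(F)$.

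An oriented segment of length $h$ is determined by three ends, namely one beyond its last vertex and two others branching off at its first vertex. By $3$-transitivity, every frame which faces $\pi$ with a segment of length $h$ lies in the component of $F$.

Let $a\in N_1$. By (T2), some apartment contains $a$ and the first wall of $F$. Map the apartment of $F$ onto it, fixing that wall and sending $c$ to $a$. The image of $F$ is a frame $G$ in the component of $F$, and its first chamber is $a$. Each $u_{aa'}$ is a sum of projections $e_{GG'}$. The same argument with $\overline F$ handles $N_2$. So $F$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main buildings}(2)]
We use induction on the distance $k$, starting from Lemma \ref{adjacent}. Take a minimal gallery $c_0,\dots,c_k$ in an apartment. If its first and last walls are not parallel, then Lemma \ref{walls} applies. Otherwise $c_1,c_{k-1}$ and the first and last panels form a frame $F$ which faces a panel at infinity, and $c_0,c_k\in N(F)$.

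The group $\Pi(F)$ preserves the partition $\{N_1,N_2\}$. By Lemmas \ref{compatible} and \ref{exchange}, Lemma \ref{holonomy} applies to $F$, and the resulting equivalences satisfy the hypotheses of Lemma \ref{halves}. So $c_0$ and $c_k$ commute.
\end{proof}

We now return to graphs. The following statement contains Theorem \ref{main graphs}.

\begin{theorem}\label{graphs}
Every quantum isomorphism between graphs $X$ and $X'$ is classical in each of the following cases.
\begin{enumerate}
\item Both are collinearity graphs of finite thick generalized $m$-gons, $m\geq4$.
\item Both are incidence graphs of finite thick generalized $m$-gons, $m\geq3$.
\item Both are $1$-skeleta of thick locally finite $\tilde A_2$-buildings, and the order of $X$ is not a power of $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Lemma \ref{flags} gives a quantum isomorphism $f$ of buildings of rank $2$. It is classical by Theorem \ref{main buildings}, and the entries of $u$ are sums of its entries.

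Put $n=2$ in case (2) and $n=3$ in case (3). Consider the ordered $n$-cliques $c=(x_1,\dots,x_n)$, and call two of them $i$-adjacent if they differ only in the $i$-th entry. They form a disjoint union of $n!$ buildings. Each is a copy of the given building with the types permuted, so it has the same Coxeter diagram.

By Lemma \ref{edges}, the products $f_{cc'}=u_{x_1x_1'}\cdots u_{x_nx_n'}$ form a quantum bijection under which the $i$-adjacency relations correspond. Inserting sums along galleries, we see that the relations of lying in the same component also correspond.

Fix a component $C$. For each component $C'$, Lemma \ref{classes} gives a quantum isomorphism between $C$ and $C'$ on the range of $f_{CC'}$. It is classical by Theorem \ref{main buildings}. So all $f_{cc'}$ with $c\in C$ commute. Every vertex of $X$ occurs in some $c\in C$, and hence every entry of $u$ is a sum of such projections.
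\end{proof}

\begin{corollary}
The group/subgroup planar algebra for the action of the automorphism group of $O^-(6,q)$ on its vertices is generated by a single $2$-box. It has index $(q+1)(q^3+1)$ and $15$ dimensional $3$-boxes.
\end{corollary}

\begin{proof}
By Theorem \ref{main graphs} and \cite{Ban05}, the adjacency matrix generates all invariant tensors. The index is the number of vertices. The graph is $3$-transitive, and every graph on three vertices occurs as an induced subgraph. So there are $1+6+8=15$ orbits on triples.
\end{proof}

\begin{corollary}
Suppose $X$ is the incidence graph of a finite thick generalized $m$-gon with $m\geq3$, or the collinearity graph of a finite thick generalized quadrangle. If a finite graph $X'$ receives the same number of homomorphisms as $X$ from every planar graph, then $X'\cong X$.
\end{corollary}

\begin{proof}
By \cite{MR20} there is a quantum isomorphism $u$ on a non-zero Hilbert space. Since $A^ju=uA'^j$, we have $(A^j)_{xy}=(A'^j)_{x'y'}$ for all $j$ whenever $u_{xx'}u_{yy'}\neq0$. Every pair in either graph occurs in such a non-zero product.

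In the first case it follows that $X'$ is bipartite of diameter $m$, that its degrees are at least $3$, and that vertices at distance less than $m$ are joined by a unique geodesic. So $X'$ is the incidence graph of a thick generalized $m$-gon.

In the second case let $(s,t)$ be the order of the quadrangle. Then $X'$ is strongly regular with the parameters of $X$. In $X$ the $s-1$ common neighbours of any edge form a clique. The same holds in $X'$, because both graphs receive equally many homomorphisms from the planar graph $K_4$. So the maximal cliques of $X'$ have $s+1$ vertices, and each vertex lies in $t+1$ of them. A vertex outside such a clique has at most one neighbour in it. Since $X'$ has $(s+1)(st+1)$ vertices, it has exactly one. Thus $X'$ is the collinearity graph of a quadrangle of order $(s,t)$.

By Theorem \ref{graphs}, $u$ is classical. Any character of the algebra generated by its entries gives an isomorphism.
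\end{proof}

\begin{remark}
Thickness cannot be dropped. The $n\times n$ grid is a generalized quadrangle with two lines through each point. The projectivities of its lines are trivial, and for $n\geq4$ its rows can be permuted by a non-classical quantum bijection.
\end{remark}

\begin{remark}
The assumption on $q$ is used only in Lemma \ref{halves}, and that lemma is false for $q=2$. Let $\Pi=\Pi'$ be the dihedral group of order $8$, and build the two summands of $v$ from the spectral projections of two anticommuting self-adjoint unitaries. Then $v$ is an equivalence which is not classical. So a further idea is needed when $q$ is a power of $2$.
\end{remark}

\end{document}
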